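\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathtools,booktabs,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ide}{id}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\ot}{\otimes}
\newcommand{\N}{\mathbb{N}^*}

\begin{document}

\title{Twisted tensor products of $K^n$ with $K^m$ via primitive idempotents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every twisting map of $K^m$ with $K^n$ comes from a quiver drawn on an $n\times m$ grid, with scalars attached to its triangles and $2$-cycles. This gives a short proof, over any field, of the classification of the twisting maps of $K^3$ with $K^3$ due to Arce, Guccione, Guccione and Valqui. We also recover their three general families and their extension theorem.
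\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $K$ be a field. A $K$-algebra $R$ is a twisted tensor product of two unitary subalgebras $A$ and $C$ if multiplication is a bijection $A\ot C\to R$. The rule that rewrites a product $ca$ as an element of $A\ot C$ is called the twisting map, and it determines $R$. The notion goes back to Majid \cite{Ma} and Tambara \cite{Tam}; see also \cite{CSV}.

Finding all the twisting maps is difficult even for $A=K^n$ and $C=K^m$. Cibils \cite{C} treated the case in which one factor is $K^2$ (see also \cite{LN}), and Jara, L\'opez Pe\~na, Navarro and \c{S}tefan \cite{JLNS} studied the maps of reduced rank one. Arce, Guccione, Guccione and Valqui \cite{AGGV} introduced three families: the standard maps, their quasi-standard deformations, and a family whose algebras are $M_n(K)$. Their main result is that for $m=n=3$ these families, together with a few exceptional ones, exhaust the twisting maps. They prove it by developing a theory of quasi-standard columns of idempotent matrices and then examining the possible matrices of ranks one at a time. The case $m=n=3$ is also the subject of their later article \cite{AGGV2}.

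In this paper we work in the algebra $R$ instead. By the Krull--Schmidt theorem, some unit $u$ conjugates $K^m$ into the span of a family of primitive idempotents that refines the basis of $K^n$. We observe that the Peirce components of $u$ form a basis of $R$, and that the product of two of them is zero or a multiple of a third. So every twisting map is given by a weighted quiver on the $n\times m$ grid (Theorem~\ref{structure}). The vertices of a triangle of this quiver occupy different rows and different columns. In a $3\times 3$ grid two of them therefore determine the third, and associativity reduces to four binomial equations on at most three vertices. Solving them gives the classification (Theorem~\ref{main}).

The quivers that we use were attached to standard twisting maps in \cite[Section~7]{AGGV}, extending a construction of \cite{C}. The new point is that they govern all twisting maps. The algebras that arise are square-free, and the description of square-free algebras by twisted matrix units is due to Clark \cite{Cl} and to Anderson and D'Ambrosia \cite{AD}; see also \cite{IK}. No result of these three papers or of \cite{AGGV,AGGV2} is used in our proofs. Statement numbers and comparisons refer to the March 2016 preprint of \cite{AGGV}; we have not seen the text of its journal version or of \cite{AGGV2}.

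Section~1 fixes the notation and recalls the lemma on conjugation of idempotents. Section~2 contains the structure theorem and constructs the three families. In Section~3 we identify two of them with the standard and quasi-standard maps of \cite{AGGV}, and reprove the extension theorem of that paper. Section~4 contains the classification. It needs Section~3 only to attach the names ``standard'' and ``quasi-standard'' to the maps found. The appendix sorts the quivers on the $3\times3$ grid into isomorphism classes.

\section{Preliminaries}

The field $K$ is arbitrary. Algebras are finite dimensional, associative and unitary, unless associativity is the point in question. We use the following conventions.
\begin{itemize}
\item[-] $\N_n\coloneqq\{1,\dots,n\}$, the $E^{jk}$ are the matrix units, and $\mathbf 1$ is the column of ones.
\item[-] A \emph{complete family} is a family of pairwise orthogonal idempotents with sum $1$.
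\item[-] $J(R)$ is the Jacobson radical of $R$. Paths in a quiver are composed from left to right.
\end{itemize}

\subsection{Twisting maps}
Let $(e_i)$ and $(f_j)$ be the canonical bases of $K^m$ and $K^n$. We write a linear map $\chi\colon K^m\ot K^n\to K^n\ot K^m$ as
\[
\chi(e_i\ot f_j)=\sum_{k,l}\lambda_{ij}^{kl}\,f_k\ot e_l .
\]
It is a \emph{twisting map} if there is an algebra $R$ with complete families $(f_j)_{j\in\N_n}$ and $(e_i)_{i\in\N_m}$ such that the products $f_je_i$ form a basis and $e_if_j=\sum_{k,l}\lambda_{ij}^{kl}f_ke_l$. The last condition is equivalent to
\begin{equation}\label{lambda}
f_ke_if_je_l=\lambda_{ij}^{kl}\,f_ke_l\qquad\text{for all $i,j,k,l$.}
\end{equation}
Then $R$ is the twisted tensor product $K^n\ot_\chi K^m$. Two twisting maps are \emph{isomorphic} if they differ by a renumbering of the $e_i$ and of the $f_j$.

\subsection{Conjugation of idempotents}
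The following lemma is well known. It rests on the Krull--Schmidt theorem \cite[Chapter~5]{P}: the indecomposable summands of a finite dimensional module are unique up to order and isomorphism.

\begin{lemma}\label{KS}
Let $(f_j)_{j\in\N_n}$ and $(e_i)_{i\in\N_m}$ be complete families in an algebra $R$. There exist a complete family $(\varepsilon_v)_{v\in V}$ of nonzero idempotents, maps $\row\colon V\to\N_n$ and $\col\colon V\to\N_m$, and a unit $u$, such that
\[
f_j=\sum_{\row(v)=j}\varepsilon_v\qquad\text{and}\qquad u^{-1}e_iu=\sum_{\col(v)=i}\varepsilon_v .
\]
\end{lemma}

\begin{proof}
Refine $(f_j)$ and $(e_i)$ to complete families $(\varepsilon_v)$ and $(\varepsilon'_v)$ of primitive idempotents. By the Krull--Schmidt theorem we can index them by the same set, so that $\varepsilon_vR\simeq\varepsilon'_vR$. The sum of these isomorphisms is an automorphism of the right module $R$, hence left multiplication by a unit $u$. Both $u\varepsilon_vu^{-1}$ and $\varepsilon'_v$ are the $v$-th component of $1$ in $R=\bigoplus_v\varepsilon'_vR$, so they are equal.
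\end{proof}

\section{Twisted tensor products of $K^n$ with $K^m$}

\subsection{Weighted grid quivers}
We call $(j,i)\in\N_n\times\N_m$ the \emph{cell} in row $j$ and column $i$.

\begin{definition}
A \emph{grid quiver} $Q$ is a quiver in which the set $Q_0$ of vertices and the set $Q_1$ of arrows partition the cells, and each arrow has its source in its own row and its target in its own column. We regard a vertex as its own source and target.
\end{definition}

A cell is determined by its source and its target. The two ends of an arrow lie in different rows and in different columns, since otherwise the arrow would coincide with one of them. We write $v\to w$ if there is an arrow from $v$ to $w$.

A \emph{triangle} is a triple $(v,w,z)$ with $v\to w\to z$ and $v\to z$. A \emph{$2$-cycle} is a triple $(v,w,v)$ with $v\to w\to v$. A \emph{weight} $\gamma$ assigns a scalar $\gamma_{vwz}\in K$ to each triangle and to each $2$-cycle. On all other triples we set $\gamma_{vwz}\coloneqq0$.

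Let $R(Q,\gamma)$ be the vector space with basis $(b_{ji})$ indexed by the cells. Write $[v,w]$ for the basis element of the cell with source $v$ and target $w$, and put $[v,w]\coloneqq0$ if there is no such cell. We identify a vertex $v$ with $[v,v]$. Define a product by
\[
v[v,w]=[v,w]=[v,w]w,\qquad [v,w][w,z]=\gamma_{vwz}[v,z]\quad\text{if $v\to w\to z$,}
\]
and $[v,w][w',z]=0$ if $w\ne w'$. The sum of the vertices is the identity, and associativity only has to be checked on the paths of length three. Set
\[
f_j\coloneqq\sum_{v\text{ in row }j}v,\qquad g_i\coloneqq\sum_{v\text{ in column }i}v\qquad\text{and}\qquad u\coloneqq\sum_{j,i}b_{ji}.
\]
We say that $\gamma$ is \emph{admissible} if $R(Q,\gamma)$ is associative and $u$ is invertible.

\begin{theorem}\label{structure}
If $\gamma$ is admissible, then the scalars defined by
\begin{equation}\label{formula}
b_{ki}\,u^{-1}\,b_{jl}=\lambda_{ij}^{kl}\,b_{kl}
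\end{equation}
give a twisting map $\chi_{Q,\gamma}$, whose twisted tensor product is $R(Q,\gamma)$. Every twisting map of $K^m$ with $K^n$ is of this form.
\end{theorem}

\begin{proof}
Put $e_i\coloneqq ug_iu^{-1}$. Since $f_jug_i=b_{ji}$, the products $f_je_i=b_{ji}u^{-1}$ form a basis, and \eqref{lambda} becomes \eqref{formula}.

Conversely, let $R$ be a twisted tensor product. Apply Lemma~\ref{KS}, and put
\[
g_i\coloneqq u^{-1}e_iu\qquad\text{and}\qquad b_{ji}\coloneqq f_jug_i=f_je_iu .
\]
The $b_{ji}$ form a basis of $R$, and so
\[
Kb_{ji}=f_jRg_i=\bigoplus_{\row(v)=j,\ \col(w)=i}\varepsilon_vR\varepsilon_w .
\]
Thus exactly one summand is nonzero. We call its indices $v$ and $w$ the source and the target of the cell $(j,i)$. Since $\varepsilon_vR\varepsilon_v\ne0$, the cell $(\row(v),\col(v))$ has source and target $v$. Hence $V$ is identified with a set of cells, and we obtain a grid quiver $Q$ with $Q_0=V$.

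The basis element of the cell $v$ is $\kappa_v\varepsilon_v$ for some $\kappa_v\ne0$. Replacing $u$ by $u\sum_v\kappa_v^{-1}\varepsilon_v$, which does not change the $g_i$, we can assume that all $\kappa_v=1$. Now $[v,w][w,z]\in\varepsilon_vR\varepsilon_z=K[v,z]$, so $R=R(Q,\gamma)$ for a weight $\gamma$. Finally, $u=\sum_{j,i} f_jug_i=\sum_{j,i} b_{ji}$. So $\gamma$ is admissible and the twisting map is $\chi_{Q,\gamma}$.
\end{proof}

\subsection{Radical square zero algebras and their deformations}
We say that $\gamma$ is \emph{cube zero} if it vanishes on the $2$-cycles and both bracketings of every product of three arrows are zero. The zero weight is an example, and $R(Q,0)=KQ/\langle Q_1^2\rangle$.

\begin{proposition}\label{cube}
A cube zero weight is admissible. The arrows span $J\coloneqq J(R(Q,\gamma))$, we have $J^3=0$, and the quotient by $J$ is $K^{Q_0}$. If the cell $(k,l)$ has source $s=(k,p)$ and target $t=(c,l)$, then
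\begin{equation}\label{explicit}
\lambda_{ij}^{kl}=\delta_{ip}\delta_{jk}+\delta_{il}\delta_{jc}-\delta_{ip}\delta_{jc}+\sum_{w=(d,q)}\gamma_{swt}\,(\delta_{ip}-\delta_{iq})(\delta_{jc}-\delta_{jd}),
\end{equation}
where the sum is over the triangles $(s,w,t)$. Different pairs $(Q,\gamma)$ with $\gamma$ cube zero give different twisting maps.
\end{proposition}

\begin{proof}
By hypothesis the product is associative, and the arrows span an ideal of cube zero with quotient $K^{Q_0}$. This ideal is therefore the radical. If $N$ is the sum of the arrows, then $u=1+N$ has inverse $1-N+N^2$.

Put $f\coloneqq f_j$ and $g\coloneqq g_i$, and let $f(v),g(v)\in\{0,1\}$ be the scalars by which they act on a vertex $v$. The left side of \eqref{formula} is $f_k(ugu^{-1}fu)g_l=s(ugu^{-1}fu)t$, and
\[
ugu^{-1}fu=gf+(gfN+Ngf-gNf)+(gN^2f-NgNf-gNfN+NgfN).
\]
If $(k,l)$ is a vertex, only $gf$ contributes, and $\lambda_{ij}^{kl}=g(s)f(s)$. If it is an arrow, the two brackets give
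\[
\lambda_{ij}^{kl}=g(s)f(s)+g(t)f(t)-g(s)f(t)+\sum_w\gamma_{swt}\bigl(g(s)-g(w)\bigr)\bigl(f(t)-f(w)\bigr).
\]
In both cases this is \eqref{explicit}. For a triangle $(s,w,t)$ the rows $k,d,c$ are distinct, and so are the columns $p,q,l$. Hence
\begin{equation}\label{recover}
\lambda_{ik}^{kl}=\delta_{ip},\qquad\lambda_{lj}^{kl}=\delta_{jc}\qquad\text{and}\qquad\lambda_{qd}^{kl}=\gamma_{swt},
\end{equation}
which recovers $Q$ and $\gamma$.
\end{proof}

\begin{remark}
The scalar multiples of a cube zero weight are cube zero, and \eqref{explicit} is affine in $\gamma$. So the maps $\chi_{Q,\theta\gamma}$, with $\theta\in K$, form a linear deformation of $\chi_{Q,0}$. The summand that a triangle contributes to \eqref{explicit} is the modification $\Lambda^{\lambda}$ of \cite[Definition~7.7]{AGGV}, with $\lambda=-\gamma_{swt}$.
\end{remark}

\subsection{Matrix algebras}
Call a matrix \emph{normalized} if its first row and its first column consist of ones. The next family is that of \cite[Theorem~4.17]{AGGV}, whose vectors $\mathbf v_i$ are the columns of $U$.

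\begin{proposition}\label{matrix}
Let $U\in GL_n(K)$ have no zero entries. Then
\begin{equation}\label{chiU}
\lambda_{ij}^{kl}\coloneqq\frac{U_{ki}\,(U^{-1})_{ij}\,U_{jl}}{U_{kl}}
\end{equation}
defines a twisting map $\chi_U$ of $K^n$ with $K^n$, whose twisted tensor product is $M_n(K)$. Each such map comes from exactly one normalized $U$.
\end{proposition}

\begin{proof}
Take $f_j\coloneqq E^{jj}$ and $e_i\coloneqq UE^{ii}U^{-1}$. The products $f_je_i=U_{ji}E^{ji}U^{-1}$ form a basis, and \eqref{lambda} gives \eqref{chiU}. Rescaling the rows and columns of $U$ does not alter \eqref{chiU}, so we can normalize $U$. Then $(\lambda_{ij}^{k1})_{k,j}=UE^{ii}U^{-1}$, and the $i$-th column of $U$ is the only vector with first entry $1$ in the image of this matrix.
\end{proof}

\section{Standard and quasi-standard columns}

Define $A(i,l)\in M_n(K)$ by $A(i,l)_{kj}\coloneqq\lambda_{ij}^{kl}$. The family $\mathcal A$ of these matrices is a \emph{pre-twisting} if, for each $l$, its \emph{$l$-th column} $(A(i,l))_{i\in\N_m}$ is a complete family with $A(i,l)\mathbf 1=\delta_{il}\mathbf 1$. Written in coordinates \cite[Section~1]{JLNS}, the axioms of a twisting map say that $\mathcal A$ is a pre-twisting and that, for each $l$,
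\begin{equation}\label{axiom}
\sum_hA(i,h)_{kj'}A(h,l)_{kj}=\delta_{jj'}A(i,l)_{kj}\qquad\text{for all $i,j,j',k$.}
\end{equation}

\begin{definition}[{\cite[Section~5]{AGGV}}]\label{qs}
The $l$-th column of a pre-twisting is \emph{quasi-standard} if:
\begin{enumerate}
\item For each $k$ there is an index $c_k$ such that $A(l,l)_{kj}=\delta_{jc_k}$ for all $j$.
\item For each $k$ there is an index $p_k$ such that $A(i,l)_{kk}=\delta_{ip_k}$ for all $i$.
\item If $A(i,l)_{kd}\ne0$ and $p_d\ne l$, then $i\in\{p_k,p_d\}$, $c_d=c_k$, and $A(i,l)_{kd'}=0$ for all $d'\ne d$ with $p_{d'}=p_d$.
\end{enumerate}
It is \emph{standard} if (1) holds and $A(i,l)_{kj}=0$ for $j\notin\{k,c_k\}$. A twisting map is (quasi-)standard if all its columns are.
\end{definition}

\begin{remark}
In \cite{AGGV}, items (1) and (2) are phrased by asking that the entries involved be $0$ or $1$, and the existence of $c_k$ and $p_k$ is then used throughout. In characteristic zero the two phrasings agree, but in general the one above is needed. Indeed, if $\omega$ is a primitive cube root of unity in characteristic $2$ and $U\coloneqq(\omega^{ji})\in GL_3(K)$, then every entry of every $A(l,l)$ of $\chi_U$ equals $1$.
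\end{remark}

Assume that (1) holds. From $A(l,l)A(i,l)=\delta_{il}A(l,l)$ we obtain
\begin{equation}\label{fixed}
c_{c_k}=c_k,\qquad\text{and}\qquad A(i,l)_{kj}=\delta_{il}\delta_{jk}\quad\text{whenever $c_k=k$.}
\end{equation}
So the matrices of a standard column become triangular when the fixed points of $k\mapsto c_k$ are listed first. Their $(k,k)$ entries then form a complete family in $K$, which gives (2). Item (3) holds because only $d=k$ can occur in it. Thus standard columns are quasi-standard.

In a quasi-standard column, $p_k=l$ if and only if $c_k=k$. We set
\[
D(k,l)\coloneqq\bigl\{d: p_d\notin\{p_k,l\}\text{ and }A(p_k,l)_{kd}\ne0\bigr\}.
\]
This set contains neither $k$ nor $c_k$, and it is empty if $p_k=l$.

\begin{lemma}\label{rowform}
Let the $l$-th column be quasi-standard. Fix $k$ and put $p\coloneqq p_k$, $c\coloneqq c_k$ and $\mu_d\coloneqq-A(p,l)_{kd}$. Then
\begin{equation}\label{row}
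A(i,l)_{kj}=\delta_{ip}\delta_{jk}+\delta_{il}\delta_{jc}-\delta_{ip}\delta_{jc}+\sum_{d\in D(k,l)}\mu_d\,(\delta_{ip}-\delta_{ip_d})(\delta_{jc}-\delta_{jd}).
\end{equation}
In particular, the column is standard if and only if every $D(k,l)$ is empty.
\end{lemma}

\begin{proof}
Summed over $j$, both sides give $\delta_{il}$, so we can assume that $j\ne c$. For $j=k$ the formula is item (2). Let $j\notin\{k,c\}$. If $p_j\ne l$, then $A(i,l)_{kj}=0$ for $i\notin\{p,p_j\}$, and the formula follows from $\sum_iA(i,l)_{kj}=0$. If $p_j=l$, then the $(k,j)$ entry of $A(i,l)A(l,l)=\delta_{il}A(l,l)$ reads
\[
\sum_{d:\,c_d=j}A(i,l)_{kd}=0.
\]
Each $d\ne j$ in this sum has $p_d\ne l$ and $c_d\ne c$, so its term vanishes by item (3). Hence $A(i,l)_{kj}=0$, as required.
\end{proof}

The following is the extension theorem \cite[Theorem~5.35]{AGGV}.

\begin{theorem}\label{extension}
Let $0\le r<m$ and let $\mathcal A$ be a pre-twisting such that $(A(i,l))_{i,l\le r}$ defines a twisting map, $A(i,l)=0$ for $l\le r<i$, and the columns $l>r$ are quasi-standard. Then $\mathcal A$ defines a twisting map if and only if the following hold for each $l>r$ and all $i,j,k$, the indices $p_k$ and $p_d$ being those of the $l$-th column:
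\begin{enumerate}
\item[(a)] $A(i,p_k)_{kj}=\delta_{ip_k}\delta_{jk}$,
\item[(b)] $A(i,p_d)_{kj}=\delta_{ip_k}(\delta_{jk}-\delta_{jd})+\delta_{ip_d}\delta_{jd}$ for each $d\in D(k,l)$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $l\le r$, equality \eqref{axiom} holds by hypothesis. Fix $l>r$ and $k$, and let $p$ and $c$ be as in Lemma~\ref{rowform}. Define operators on $K^m$ by $B_je_h\coloneqq\sum_iA(i,h)_{kj}e_i$, so that $\sum_jB_j=\ide$, and put
\[
W_j\coloneqq\{\xi\in K^m:B_{j'}\xi=\delta_{jj'}\xi\text{ for all $j'$}\}.
\]
Equality \eqref{axiom} says that $\xi_j\coloneqq B_je_l$ lies in $W_j$ for every $j$. It suffices to require this for $j\ne c$, because then
\[
B_{j'}\xi_c=B_{j'}e_l-\sum_{j\ne c}B_{j'}\xi_j=\delta_{cj'}\xi_c.
\]
If $p=l$, then by \eqref{fixed} these $\xi_j$ vanish and (a) holds, while (b) is void. Otherwise, by \eqref{row}, the nonzero ones are $\xi_k=e_p$ and $\xi_d=\mu_d(e_{p_d}-e_p)$ for $d\in D(k,l)$. Condition (a) says that $e_p\in W_k$. Given this, condition (b) says that $e_{p_d}-e_p\in W_d$.
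\end{proof}

\begin{theorem}\label{dictionary}
The quasi-standard twisting maps are the $\chi_{Q,\gamma}$ with $\gamma$ cube zero, and the standard ones are the $\chi_{Q,0}$. In particular, the algebra of a standard twisting map is $KQ/\langle Q_1^2\rangle$.
\end{theorem}

\begin{proof}
Let $\gamma$ be cube zero. Items (1) and (2) of Definition~\ref{qs} hold by \eqref{recover}. Let $(s,w,t)$ be a triangle as in \eqref{explicit}, with $w=(d,q)$. The arrow $w\to t$ is the cell $(d,l)$, so $p_d=q$ and $c_d=c$. The arrow $s\to w$ is the cell $(k,q)$, so $q$ determines $w$, and $q\ne p$. Item (3) now follows from \eqref{explicit}. By \eqref{explicit} and \eqref{recover}, the map is standard exactly when $\gamma=0$.

Conversely, let $\chi$ be quasi-standard, so that (a) and (b) hold with $r=0$. Declare $(k,l)$ to be a vertex if $p_k=l$, and otherwise an arrow from $s\coloneqq(k,p_k)$ to $t\coloneqq(c_k,l)$. These two cells are vertices, by (a) and \eqref{fixed}, so we have a grid quiver $Q$.

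Let $d\in D(k,l)$, $q\coloneqq p_d$ and $w\coloneqq(d,q)$. Since $c_d=c_k$, the cell $(d,l)$ is an arrow $w\to t$. By (b), the cell $(k,q)$ is an arrow $s\to w$, and $D(k,q)=\emptyset$. Give the triangle $(s,w,t)$ the weight $\mu_d$, and let all the weights not obtained in this way be zero.

We claim that also $D(d,l)=\emptyset$. By \eqref{row} and item (3), row $k$ of $A(q,l)$ is $\mu_d(\delta_{jd}-\delta_{jc_k})_j$. Row $c_k$ is zero by \eqref{fixed}. Since $A(q,l)$ is idempotent, its row $d$ must be $(\delta_{jd}-\delta_{jc_k})_j$, which proves the claim.

Thus a nonzero product of two arrows lies in a cell with $D\ne\emptyset$, while both factors lie in cells with $D=\emptyset$. Hence $\gamma$ is cube zero. Comparing \eqref{row} with \eqref{explicit} gives $\chi=\chi_{Q,\gamma}$.
\end{proof}

\section{Twisting maps of $K^3$ with $K^3$}

From now on $m=n=3$. The vertices of a triangle lie in three different rows and three different columns. Therefore
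\begin{equation}\label{third}
\text{any two vertices of a triangle determine the third.}
\end{equation}

\begin{lemma}\label{assoc}
The product of $R(Q,\gamma)$ is associative if and only if $\tau_{vw}\coloneqq\gamma_{vwv}$ is symmetric in $v$ and $w$ and, for all distinct vertices $v,w,z$,
\begin{align}
\gamma_{vwz}\gamma_{wvz}&=\tau_{vw}&&\text{if $v\to w\to v\to z$,}\label{out}\\
\gamma_{zvw}\gamma_{zwv}&=\tau_{vw}&&\text{if $z\to v\to w\to v$,}\label{in}\\
\gamma_{vwz}\tau_{vz}&=\gamma_{wzv}\tau_{vw}&&\text{if $v\to w\to z\to v$.}\label{round}
\end{align}
If moreover all the $\tau_{vw}$ vanish, then $\gamma$ is cube zero.
\end{lemma}

\begin{proof}
On a path $v_0\to v_1\to v_2\to v_3$ with four distinct vertices, a nonzero bracketing would require two triangles with exactly two common vertices, contrary to \eqref{third}. The remaining paths of length three are $v\to w\to v\to w$ and the three displayed ones. On them the coefficients of the two bracketings are, respectively, $\tau_{vw}$ and $\tau_{wv}$, and the two sides of \eqref{out}, \eqref{in} and \eqref{round}. In each case one of the two is a multiple of some $\tau$, which gives the last assertion.
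\end{proof}

We now define the exceptional quivers. Below, $\bullet$ marks a vertex and $\circ$ an arrow, and the vertex $(j,j)$ is called $j$.
\[
\underset{\textstyle Q^a}{\begin{pmatrix}\bullet&\circ&\bullet\\ \circ&\bullet&\bullet\\ \bullet&\bullet&\bullet\end{pmatrix}}\quad
\underset{\textstyle Q^b}{\begin{pmatrix}\bullet&\circ&\bullet\\ \circ&\bullet&\bullet\\ \bullet&\bullet&\circ\end{pmatrix}}\quad
\underset{\textstyle Q^c}{\begin{pmatrix}\bullet&\circ&\circ\\ \circ&\bullet&\circ\\ \bullet&\bullet&\bullet\end{pmatrix}}\quad
\underset{\textstyle Q^d}{\begin{pmatrix}\bullet&\circ&\bullet\\ \circ&\bullet&\bullet\\ \circ&\circ&\bullet\end{pmatrix}}\quad
\underset{\textstyle Q^e}{\begin{pmatrix}\bullet&\circ&\circ\\ \circ&\bullet&\circ\\ \circ&\circ&\bullet\end{pmatrix}}
\]
An arrow in a cell $(j,i)$ with $j\ne i$ goes from $j$ to $i$. The arrow $(3,3)$ of $Q^b$ may have any of its four possible pairs of ends. Given $\tau,x,y\in K\setminus\{0\}$, we weight these quivers by
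\begin{equation}\label{exceptional}
\gamma_{121}=\gamma_{212}=\tau,\qquad\gamma_{123}=x,\quad\gamma_{213}=\tau/x,\qquad\gamma_{312}=y,\quad\gamma_{321}=\tau/y .
\end{equation}
Here $x$ occurs only for $Q^c$ and $Q^e$, the parameter $y$ occurs only for $Q^d$ and $Q^e$, and all the other weights are zero.

\begin{theorem}\label{main}
The twisting maps of $K^3$ with $K^3$ form the following three disjoint classes. In each case $R$ denotes the twisted tensor product.
\begin{enumerate}
\item[(I)] The maps $\chi_{Q,\gamma}$ given by \eqref{explicit}, where $Q$ is any grid quiver and $\gamma$ is any weight that vanishes on the $2$-cycles and satisfies
\begin{equation}\label{adjacent}
\gamma_{vwz}\gamma_{wvz}=\gamma_{vwz}\gamma_{vzw}=0\qquad\text{for each triangle $(v,w,z)$.}
\end{equation}
The pair $(Q,\gamma)$ is unique, and $R/J(R)\simeq K^{Q_0}$. These are exactly the quasi-standard maps, and those with $\gamma=0$ are the standard ones.

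\item[(II)] The maps isomorphic to some $\chi_{Q,\gamma}$, where $Q$ is one of $Q^a,\dots,Q^e$ and $\gamma$ is as in \eqref{exceptional}, with $\tau\ne1$. Here $R/J(R)\simeq M_2(K)\times K^{|Q_0|-2}$.

\item[(III)] The maps $\chi_U$ given by \eqref{chiU}, where $U\in GL_3(K)$ is normalized and has no zero entries. The matrix $U$ is unique, and $R\simeq M_3(K)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{structure} we have to find the admissible weights.

Suppose first that all the $\tau_{vw}$ vanish. Then the conditions of Lemma~\ref{assoc} reduce to \eqref{adjacent}, and they imply that $\gamma$ is cube zero. By Proposition~\ref{cube} we obtain class (I).

Now let $\gamma$ be admissible, with some $\tau\coloneqq\tau_{vw}\ne0$. After permuting rows and columns we can assume that $v=1$ and $w=2$, so that the cells $(1,2)$ and $(2,1)$ are arrows. If one of the cells $(1,3)$, $(2,3)$ is an arrow, then its source is $1$ or $2$ and its target $z$ lies in column $3$. By \eqref{out} we have $\gamma_{12z}\gamma_{21z}=\tau\ne0$. So $(1,2,z)$ is a triangle, $z=3$, and both cells are arrows with target $3$. In the same way, by \eqref{in}, either $(3,1)$ and $(3,2)$ are both vertices, or both are arrows with source $3$ and $\gamma_{312}\gamma_{321}=\tau$. Consequently $Q$ is one of $Q^a,\dots,Q^e$, and the equalities \eqref{exceptional} hold.

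The first four quivers have no further triangles or $2$-cycles. For $Q^e$ there remain the weights $\gamma_{132}$, $\gamma_{231}$, $\tau_{13}$ and $\tau_{23}$, and the remaining instances of \eqref{out} and \eqref{in} are
\begin{equation}\label{last}
\gamma_{123}\gamma_{132}=\tau_{23}=\gamma_{231}\gamma_{321}\qquad\text{and}\qquad\gamma_{132}\gamma_{312}=\tau_{13}=\gamma_{213}\gamma_{231}.
\end{equation}
So these four weights are all zero or all nonzero. If they are zero, then $\gamma$ is the weight defined in \eqref{exceptional}. If they are nonzero, then each product $b_{jk}b_{kl}$ is a nonzero multiple of $b_{jl}$. Left multiplication on the span of $b_{11},b_{21},b_{31}$ then sends $b_{jk}$ to a nonzero multiple of $E^{jk}$. This is an isomorphism $R\to M_3(K)$ that sends $f_j=g_j$ to $E^{jj}$, and $u$ to an invertible matrix $U$ without zero entries. Hence the twisting map is $\chi_U$. By Proposition~\ref{matrix}, and since the set of the $\chi_U$ is stable under renumbering, we obtain class (III).

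It remains to decide when the weights \eqref{exceptional} are admissible. They satisfy \eqref{out} and \eqref{in} by construction and by \eqref{last}. They satisfy \eqref{round} because $\tau_{vz}\ne0$ only for $\{v,z\}=\{1,2\}$, and then $\gamma_{vwz}=0$. So $R$ is associative. The arrows other than $b_{12}$ and $b_{21}$ span an ideal $I$ with $I^2=0$, and the assignments $b_{12}\mapsto E^{12}$, $b_{21}\mapsto\tau E^{21}$ identify $R/I$ with $M_2(K)\times K^{|Q_0|-2}$. The image of $u$ has components $\begin{psmallmatrix}1&1\\ \tau&1\end{psmallmatrix},1,\dots,1$. Therefore $u$ is invertible if and only if $\tau\ne1$, and we obtain class (II).

The three classes are disjoint because their quotients $R/J(R)$ differ. Finally, by Theorem~\ref{dictionary}, the maps in (I) are quasi-standard, and the standard ones are those with $\gamma=0$. The other maps are not quasi-standard, since for them $R/J(R)$ is not commutative.
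\end{proof}

\begin{remark}
In class (II) the coefficients $\lambda_{ij}^{kl}$ are read off from \eqref{formula}. With $u_0\coloneqq1+b_{12}+b_{21}$, the inverse that appears there is
\[
u^{-1}=u_0^{-1}-u_0^{-1}(u-u_0)u_0^{-1},\qquad\text{where}\quad u_0^{-1}=1+\frac{\tau b_{11}+\tau b_{22}-b_{12}-b_{21}}{1-\tau}.
\]
For instance, $\lambda_{11}^{11}=1/(1-\tau)$ takes every value $a\notin\{0,1\}$.
\end{remark}

\begin{remark}
The matrix $A(i,l)$ represents left multiplication by $e_i$ on $Re_l$, so its rank is $\dim g_iRg_l$. This is the number of cells in column $l$ whose source is in column $i$. In particular, the rank of $A(l,l)$ is the number of vertices in column $l$. So the five families in (II) are pairwise disjoint, and $|Q_0|$ is the invariant $\sum\Tr$ that organizes \cite[Subsection~8.3]{AGGV}.

The non quasi-standard maps found there with $\sum\Tr=7$ and $6$ correspond to $Q^a$ and $Q^b$, and the two dual families with $\sum\Tr=5$ correspond to $Q^c$ and $Q^d$. For $\sum\Tr=3$, the family with parameters $a,x,y$ corresponds to $Q^e$. The one-parameter family displayed just before it belongs to (III), since it is $\chi_U$ for
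\[
U=\begin{pmatrix}1&1-a&1-a\\1&-a&-a\\1&-a&1-a\end{pmatrix}.
\]
\end{remark}

\section*{Appendix: The grid quivers for $K^3$ with $K^3$}

By the uniqueness in Theorem~\ref{main}(I), two quasi-standard maps are isomorphic if and only if their weighted quivers differ by permutations of rows and columns. We now list the quivers up to such permutations.

The set $Q_0$ can be any set of cells that meets every row and every column. Once it is fixed, $Q$ is determined by choosing one vertex in each row or column that has exactly two. If there are $h$ such lines, there are $2^h$ quivers. The stabilizer $H\subseteq S_3\times S_3$ of $Q_0$ acts on them, and the number of classes is the average number of fixed points. In the table, $Q_0$ is given by the rows of its $0,1$-matrix. An entry marked $*$ also stands for its transpose, in which the arrows are reversed.

\begin{center}
\begin{tabular}{clccll}
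\toprule
$|Q_0|$ & $Q_0$ & $|H|$ & $h$ & classes & classes with triangles\\
\midrule
9 & 111/111/111 & 36 & 0 & $1$ & \\
8 & 110/111/111 & 4 & 2 & $4/4=1$ & \\
7 & 100/111/111\,$*$ & 4 & 2 & $(4+2+2)/4=2$ & \\
7 & 110/101/111 & 2 & 4 & $(16+4)/2=10$ & \\
6 & 011/101/110 & 6 & 6 & $(64+4+4)/6=12$ & \\
6 & 100/011/111\,$*$ & 2 & 4 & $16/2=8$ & \\
6 & 100/110/111 & 1 & 2 & $4$ & $\{123\}$\\
5 & 100/110/011 & 1 & 4 & $16$ & $\{123\}$, four times\\
5 & 100/011/011 & 4 & 4 & $(16+4)/4=5$ & \\
5 & 100/010/111\,$*$ & 2 & 2 & $(4+2)/2=3$ & $\{123\}$, $\{123,213\}$\\
5 & 100/100/111 & 4 & 0 & $1$ & \\
4 & 100/010/101 & 1 & 2 & $4$ & $\{123\}$, $\{123,213\}$,\\
  & & & & & $\{123,132\}$, $\{123,213,132\}$\\
4 & 100/100/011 & 4 & 2 & $4/4=1$ & \\
3 & 100/010/001 & 6 & 0 & $1$ & all six triangles\\
\bottomrule
\end{tabular}
\end{center}

These seventeen sets are distinguished by their row sums, their column sums and $|H|$. Their orbits have $\sum36/|H|=265=7^3-3\cdot3^3+3$ elements in all. This is the number of sets that meet every row and column, so the list is complete. Thus there are $82$ isomorphism classes of standard twisting maps.

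To obtain the last column, move a given triangle to $(1,2,3)$. The cells above the diagonal are then arrows, so $Q_0$ is lower triangular, and every triangle is an ordering of the diagonal. The lower triangular sets containing the diagonal are equivalent to those of the five rows with an entry in the last column, or to the transpose of the starred one among them. In these rows the triangles are read off from the $2^h$ choices. So $14$ of the $82$ quivers have triangles, and the remaining quasi-standard maps come from the nonzero weights on them that satisfy \eqref{adjacent}.

\begin{thebibliography}{99}

\bibitem{AD} F. W. Anderson and B. K. D'Ambrosia, \emph{Square-free algebras and their automorphism groups}, Comm. Algebra \textbf{24} (1996), no.~10, 3163--3191.

\bibitem{AGGV} J. Arce, J. A. Guccione, J. J. Guccione and C. Valqui, \emph{Twisted tensor products of $K^n$ with $K^m$}, arXiv:1603.01222 (2016). Journal version: Algebr. Represent. Theory \textbf{22} (2019), no.~6, 1599--1651.

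\bibitem{AGGV2} J. Arce, J. A. Guccione, J. J. Guccione and C. Valqui, \emph{Twisted tensor products of $K^3$ with $K^3$}, Comm. Algebra \textbf{49} (2021), no.~8, 3614--3634.

\bibitem{CSV} A. \v{C}ap, H. Schichl and J. Van\v{z}ura, \emph{On twisted tensor products of algebras}, Comm. Algebra \textbf{23} (1995), no.~12, 4701--4735.

\bibitem{C} C. Cibils, \emph{Non-commutative duplicates of finite sets}, J. Algebra Appl. \textbf{5} (2006), no.~3, 361--377.

\bibitem{Cl} W. E. Clark, \emph{Cohomology of semigroups via topology with an application to semigroup algebras}, Comm. Algebra \textbf{4} (1976), 979--997.

\bibitem{IK} M. C. Iovanov and G. D. Koffi, \emph{Incidence algebras and thin representation theory}, arXiv:1702.03356.

\bibitem{JLNS} P. Jara, J. L\'opez Pe\~na, G. Navarro and D. \c{S}tefan, \emph{On the classification of twisting maps between $K^n$ and $K^m$}, Algebr. Represent. Theory \textbf{14} (2011), no.~5, 869--895; arXiv:0805.2874.

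\bibitem{LN} J. L\'opez Pe\~na and G. Navarro, \emph{On the classification and properties of noncommutative duplicates}, $K$-Theory \textbf{38} (2008), no.~2, 223--234.

\bibitem{Ma} S. Majid, \emph{Physics for algebraists: noncommutative and noncocommutative Hopf algebras by a bicrossproduct construction}, J. Algebra \textbf{130} (1990), no.~1, 17--64.

\bibitem{P} R. S. Pierce, \emph{Associative algebras}, Graduate Texts in Mathematics, vol.~88, Springer-Verlag, New York--Berlin, 1982.

\bibitem{Tam} D. Tambara, \emph{The coendomorphism bialgebra of an algebra}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{37} (1990), no.~2, 425--456.

\end{thebibliography}

\end{document}
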